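\documentclass[11pt]{amsart}
\usepackage[top=2.7cm, bottom=2.5cm, inner=2.5cm, outer=2.4cm]{geometry}
\usepackage{amssymb,amsmath,mathrsfs,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{assumptions}{The Assumptions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
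\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ax}[1]{\textup{[\textbf{#1}]}}

\begin{document}

\title[Tail entropy of coarse expanding systems]{Tail entropy and large deviations for coarse expanding systems without the degree axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the expanding finite branched coverings of P.~Ha\"issinsky and K.~M.~Pilgrim, keeping only their expansion and irreducibility axioms. We prove that the tail entropy is at most the exponential growth rate of the local degrees. Equality holds under a thinness condition, satisfied by all coarse expanding conformal systems and by all systems with countable branch set. Under this condition, the defect of upper semi-continuity of the entropy at a measure is exactly the integral of the logarithm of the local degree.

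Examples show that the condition cannot be removed: the tail entropy can take any value allowed by the inequality, and a measure of maximal entropy need not exist. In contrast, level-$2$ large deviation principles for iterated preimages and periodic points hold for every such system and every continuous potential, with an explicit rate function. This answers a question of Z.~Li and H.~Zheng.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The \emph{topological tail entropy} $h^*(g)$ of a continuous self-map $g$ of a compact metric space, introduced by M.~Misiurewicz (see \cite{Mi76}), measures the entropy that survives at arbitrarily small scales. If it vanishes, then $g$ is called \emph{asymptotically $h$-expansive}; this weakens R.~Bowen's \emph{$h$-expansiveness} \cite{Bo72}. For such a map the measure-theoretic entropy is upper semi-continuous, so every continuous potential has an equilibrium state.

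P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09} described the expanding dynamics of rational maps by axioms on a finite branched covering $f$ with repellor $X$. A \emph{topological coarse expanding conformal (CXC) system} satisfies an expansion axiom \ax{Expans}, an irreducibility axiom \ax{Irred}, and an axiom \ax{Deg} that bounds the degrees of all iterates on small sets. A \emph{metric CXC system} satisfies two further distortion axioms. Z.~Li and H.~Zheng \cite{LZ23} proved that metric CXC systems are asymptotically $h$-expansive, and that they are $h$-expansive exactly when $X$ contains no branch point. They also obtained a level-$2$ large deviation principle for iterated preimages and H\"older potentials, assuming that the branch set is finite and that the ambient spaces are strongly path-connected. They asked about such a principle without \ax{Deg} and without Markov partitions \cite[Subsection~1.2]{LZ23}.

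Two classes of systems that may violate \ax{Deg} have been studied in detail. The first consists of expanding Thurston maps \cite{BM17}. Z.~Li \cite{Li15} showed that such a map is asymptotically $h$-expansive if and only if it has no periodic critical point. Z.~Li and X.~Shi \cite{LS24} showed that the same condition characterizes upper semi-continuity of the entropy, and estimated the defect. Using subsystems built from Markov partitions, they also proved level-$2$ large deviation principles for all expanding Thurston maps and H\"older potentials, with a rate function defined by semi-continuous regularization. The second class consists of systems with finite branch set in strongly path-connected spaces. Here Das et al.\ \cite{DPTUZ21} proved that H\"older potentials have unique equilibrium states, provided that no branch point is periodic or that the ambient space is an open subset of the $2$-sphere. They report a similar result obtained independently by P.~Ha\"issinsky.

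In this paper we compute the tail entropy, the defect of upper semi-continuity, and the rate function, in a setting that contains all of the above.

\subsection{Main results}
By a \emph{coarse expanding system} we mean a system as in \cite{HP09} that satisfies \ax{Expans} and \ax{Irred} (see Subsection~\ref{ss:systems}). Entropy, pressure, and invariant measures refer to $f|_X$. Let $B$ be the set of branch points in $X$, and let $\cM$ be the set of invariant Borel probability measures. Put
\begin{equation*}
\chi(\mu)\coloneqq\int\!\log\deg(f;x)\diff\mu(x),
\qquad
\Delta(f)\coloneqq\lim_{n\to+\infty}\frac1n\log\max_{x\in X}\deg(f^n;x).
\end{equation*}
Then $\Delta(f)=\max_{\mu\in\cM}\chi(\mu)$ by Lemma~\ref{l:birkhoff}. Some of our results use the following condition.

\smallskip
\noindent\ax{Thin}: \emph{Every ergodic measure with support equal to $X$ gives measure zero to $B$.}
\smallskip

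This condition follows from \ax{Deg}. It also holds if at most countably many branch points have a dense forward orbit (Lemma~\ref{l:thin}). So it holds for all topological CXC systems, all expanding Thurston maps, and all the systems of \cite{DPTUZ21}.

\begin{thmx}[Tail entropy]\label{t:A}
Every coarse expanding system satisfies $h^*(f)\leq\Delta(f)$. If \ax{Thin} holds, then
\begin{equation*}
h^*(f)=\Delta(f)
\qquad\text{and}\qquad
\limsup_{\nu\to\mu}h_\nu(f)=h_\mu(f)+\chi(\mu)\quad\text{for each }\mu\in\cM,
\end{equation*}
and the upper limit is attained along mixing measures with full support. If $B$ is countable, then
\begin{equation*}
h^*(f)=\max\Bigl\{\frac1n\log\deg(f^n;x) : n\in\N,\ x\in X,\ f^n(x)=x\Bigr\}.
\end{equation*}
\end{thmx}

Under \ax{Deg} we have $\Delta(f)=0$, which gives the asymptotic $h$-expansiveness theorem of \cite{LZ23}. In that case we can find the order at which the conditional entropies tend to zero. Below, $\cW_m$ is the cover of $X$ by the good open sets of level $m$.

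\begin{thmx}[$h$-expansiveness and the optimal rate]\label{t:B}
For a coarse expanding system, the following statements are equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $B=\emptyset$.
\item[\textnormal{(ii)}] $f|_X$ is forward expansive.
\item[\textnormal{(iii)}] $f|_X$ is $h$-expansive.
\end{enumerate}
Suppose that \ax{Deg} holds with constant $p$ and that $B\neq\emptyset$. Put $q\coloneqq\max\{\deg(f^n;x):n\in\N,\ x\in X\}$, so that $2\leq q\leq p$. Then there is a constant $C>0$ such that for all integers $m>C$,
\begin{equation*}
\frac{\log q}{m+C}\leq h(f|\cW_m)\leq\frac{\log p}{m-C}.
\end{equation*}
\end{thmx}

An upper bound of order $1/m$ for metric CXC systems is implicit in \cite{LZ23}, and the lower bound shows that this order is optimal. See \cite{BLY15} for such rates in smooth dynamics.

The next theorem concerns potentials with \emph{summable variations} (Subsection~\ref{ss:systems}). These include the H\"older potentials of \cite{LZ23, LS24, DPTUZ21}.

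\begin{thmx}[Equilibrium states]\label{t:C}
Let $f$ be a coarse expanding system satisfying \ax{Thin}. Then each potential with summable variations has a unique equilibrium state, which is mixing and has full support. Moreover, the following statements are equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $f|_X$ is asymptotically $h$-expansive.
\item[\textnormal{(ii)}] The map $\mu\mapsto h_\mu(f)$ is upper semi-continuous on $\cM$.
\item[\textnormal{(iii)}] Every continuous potential has an equilibrium state.
\item[\textnormal{(iv)}] $\mu(B)=0$ for every $\mu\in\cM$.
\end{enumerate}
\end{thmx}

For large deviations we need neither \ax{Deg} nor \ax{Thin}. For $\phi\in C(X)$ put
\begin{equation}\label{e:hats}
\hh(\mu)\coloneqq h_\mu(f)+\chi(\mu),
\qquad
\hP(\phi)\coloneqq\sup_{\mu\in\cM}\Bigl(\hh(\mu)+\int\!\phi\diff\mu\Bigr).
\end{equation}

\begin{thmx}[Level-$2$ large deviation principles]\label{t:D}
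Let $f$ be a coarse expanding system and $\phi\in C(X)$. Define
\begin{equation*}
I^\phi(\mu)\coloneqq
\begin{cases}
\hP(\phi)-h_\mu(f)-\chi(\mu)-\int\!\phi\diff\mu&\text{if }\mu\in\cM;\\
+\infty&\text{if }\mu\in\cP(X)\setminus\cM.
\end{cases}
\end{equation*}
Let either $E_n\coloneqq f^{-n}(x_n)$ for an arbitrary sequence $\{x_n\}$ in $X$, or $E_n\coloneqq\{x\in X:f^n(x)=x\}$. For large $n$ the set $E_n$ is finite and nonempty, and with $w_n\coloneqq\deg(f^n;\cdot)$ we put
\begin{equation*}
\Omega_n\coloneqq\frac{\sum_{x\in E_n}w_n(x)e^{S_n\phi(x)}\,\delta_{W_n(x)}}{\sum_{x\in E_n}w_n(x)e^{S_n\phi(x)}},
\qquad\text{where }W_n(x)\coloneqq\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}.
\end{equation*}
\begin{enumerate}
\item[\textnormal{(i)}] $\{\Omega_n\}$ satisfies a level-$2$ large deviation principle with rate function $I^\phi$.
\item[\textnormal{(ii)}] If $\phi$ has summable variations, then $I^\phi$ vanishes at exactly one measure $\mu_\phi$, and $\Omega_n\to\delta_{\mu_\phi}$. The sequence $\{(W_n)_*\mu_\phi\}$ satisfies the same large deviation principle.
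\item[\textnormal{(iii)}] If \ax{Thin} holds, then $\hP(\phi)$ is the topological pressure $P(f,\phi)$, the measure in \textnormal{(ii)} is the equilibrium state, and \textnormal{(i)} and \textnormal{(ii)} hold for arbitrary weights with $1\leq w_n\leq\deg(f^n;\cdot)$.
\end{enumerate}
\end{thmx}

Under \ax{Deg}, $I^\phi$ is the rate function of \cite{LZ23}. For an expanding Thurston map, Theorem~\ref{t:D} identifies the regularized rate function of \cite{LS24} on $\cM$ as
\begin{equation*}
P(f,\phi)-h_\mu(f)-\int\!\phi\diff\mu-\sum_{c\in B}\mu(\{c\})\log\deg(f;c).
\end{equation*}

One would like the formula $h^*(f)=\Delta(f)$ to hold for all coarse expanding systems. It does not.

\begin{thmx}[Sharpness]\label{t:E}
There are coarse expanding systems of degree $4$, defined on compact, connected, locally connected metric spaces, of each of the following types.
\begin{enumerate}
\item[\textnormal{(i)}] Given any $\tau\in[0,1]$: the map $f$ has a fixed branch point, $\Delta(f)=\log2$, and $h^*(f)=\tau\log2$. For $\tau=0$ we also have $\htop(f)\leq\frac32\log2<\log\deg(f)$.
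\item[\textnormal{(ii)}] The map $f$ has no measure of maximal entropy.
\item[\textnormal{(iii)}] \ax{Thin} holds and no branch point is periodic, but $h^*(f)=\log2$.
\end{enumerate}
\end{thmx}

Thus \ax{Thin} cannot be dropped from Theorems~\ref{t:A} and~\ref{t:C}, and the periodic point formula does not extend to uncountable branch sets. We do not know whether \ax{Thin} is automatic when $X$ is a manifold of dimension at least $3$.

The main idea is to work with $\hh$ in place of the entropy. We show that $\hh$ is always upper semi-continuous, and that it plays the role of the entropy for the transfer operator weighted by local degrees. Condition \ax{Thin} is needed only to pass back from $\hh$ to the entropy.

Several ingredients come from earlier work. The correction $\chi$ occurs in a lower bound for the entropy of the canonical measure in \cite[Section~3.4]{HP09}, and in the non-archimedean work of C.~Favre and J.~Rivera-Letelier \cite{FRL10}, who also found rational maps with $\htop<\log\deg$ in that setting. The function $\hh$ is an instance of the $t$-entropy of \cite{ABL11} (see also \cite{BL21}), and Proposition~\ref{p:rokhlin} is a formula of Donsker--Varadhan type \cite{DV75}. Our treatment of the transfer operator follows \cite{Le74, Wa75, Ly83}, and the large deviation argument follows Y.~Kifer \cite{Ki90}. Counting preimages in blocks, and building horseshoes near a branch point, are ideas used in \cite{Li15, LZ23}. The spaces in Theorem~\ref{t:E} resemble those of T.~Laakso \cite{La00}.

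\subsection{Structure of the paper}
Sections~\ref{s:notation} through~\ref{s:assumptions} contain notation, definitions, and the standing assumptions. In Section~\ref{s:tail} we prove the inequality in Theorem~\ref{t:A}, and Theorem~\ref{t:B}. In Section~\ref{s:equilibrium} we study $\hh$, complete the proof of Theorem~\ref{t:A}, and prove Theorem~\ref{t:C}. Theorems~\ref{t:D} and~\ref{t:E} are proved in Sections~\ref{s:LD} and~\ref{s:examples}, respectively.

\section{Notation}\label{s:notation}
We write $\N\coloneqq\{1,2,\dots\}$ and $\N_0\coloneqq\N\cup\{0\}$. Distances are written $|x-y|$, and the mesh of a family of sets is the supremum of their diameters. For a compact metric space $X$, we denote by $C(X)$ the space of real continuous functions with the uniform norm $\|\cdot\|$, and by $\cP(X)$ the space of Borel probability measures with the weak$^*$ topology. Birkhoff sums are denoted by $S_n\phi\coloneqq\sum_{i=0}^{n-1}\phi\circ f^i$. For a cover or partition $\xi$ we put $\xi^n\coloneqq\bigvee_{i=0}^{n-1}f^{-i}(\xi)$. The symbol $\limsup_{\nu\to\mu}$ means the infimum, over all neighborhoods of $\mu$ in $\cM$, of the supremum over the neighborhood.

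\section{Preliminaries}\label{s:prelim}

\subsection{Finite branched covering maps}
Let $g\colon Y\to Z$ be a continuous map between locally compact Hausdorff spaces, and suppose that $\deg(g)\coloneqq\sup_z\card g^{-1}(z)$ is finite. The \emph{local degree} $\deg(g;y)$ is the least $r$ such that $g$ is at most $r$-to-one on some neighborhood of $y$. The map $g$ is a \emph{finite branched covering} (FBC) if
\begin{enumerate}
\item[(i)] the local degrees over each $z\in Z$ add up to $\deg(g)$, and
\item[(ii)] each $y\in Y$ has a compact neighborhood $U$ such that, for all $z$ in some compact neighborhood of $g(y)$, the local degrees at the points of $U\cap g^{-1}(z)$ add up to $\deg(g;y)$.
\end{enumerate}
An FBC is open, closed, surjective, and proper. Local degrees are upper semi-continuous and multiply under composition \cite[Section~2.1]{HP09}. A \emph{branch point} is a point of local degree at least $2$.

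\subsection{Coarse expanding systems}\label{ss:systems}
We follow \cite[Section~2.2]{HP09}; see also \cite[Section~3]{LZ23}. Let $\fX_0$ and $\fX_1$ be locally compact, locally connected Hausdorff spaces with finitely many components, such that $\fX_1$ is an open and relatively compact subset of $\fX_0$. Let $f\colon\fX_1\to\fX_0$ be an FBC of degree $d\geq2$. Its \emph{repellor} $X\coloneqq\bigcap_{n\geq0}f^{-n}(\fX_1)$ is compact and satisfies $f^{-1}(X)=X=f(X)$. One requires that $f|_X$ be an FBC of degree $d$ as well. Then the local degrees of $f$ and $f|_X$ agree on $X$. Also, $X$ is infinite, because $f|_X$ is surjective but not injective.

An \emph{$f^n$-pullback} of a connected open set $V$ is a component of $f^{-n}(V)$. Fix a finite cover $\cU_0$ of $X$ by connected open subsets of $\fX_1$ that meet $X$. Let $\cU_n$ be the finite family of $f^n$-pullbacks of elements of $\cU_0$. Its elements are the \emph{good sets of level $n$}. We call $U\cap X$ the \emph{trace} of $U$, and put $\cW_n\coloneqq\{U\cap X:U\in\cU_n\}$.

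If $U\in\cU_{m+n}$, then $f^n(U)\in\cU_m$, and by \cite[Section~2.1]{HP09},
\begin{equation}\label{e:degree}
\deg(f^n|_U)=\sum_{x\in U\cap f^{-n}(y)}\deg(f^n;x)\qquad\text{for every }y\in f^n(U).
\end{equation}
In particular, these degrees multiply under composition. We will often use that a connected subset of $f^{-n}(V)$ lies in a single pullback of $V$. Since $f^n$ is proper, this applies to $\overline{Q'}$ whenever $Q'$ is an $f^n$-pullback of a good set $Q$ with $\overline Q\subseteq V$.

The axioms are as follows.
\begin{itemize}
\item \ax{Expans}: For each finite cover $\cV$ of $X$ by open subsets of $\fX_0$, every good set of sufficiently large level lies in an element of $\cV$.
\item \ax{Irred}: For each open set $O\subseteq\fX_0$ that meets $X$, there is $n\in\N$ with $f^n(O)\supseteq X$.
\item \ax{Deg}: $p\coloneqq\sup\{\deg(f^n|_U):n\in\N,\ U\in\cU_n\}<+\infty$.
\end{itemize}

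Under \ax{Expans}, $X$ carries a metric, compatible with its topology, for which $\mesh\cW_n$ decays exponentially (\cite[Theorem~3.2.5]{HP09}; see \cite[Section~2.4]{DPTUZ21} for another proof). For $\phi\in C(X)$ let $\omega_n(\phi)$ be the largest oscillation of $\phi$ on an element of $\cW_n$. Then $\omega_n(\phi)\to0$. Hence the oscillation of $S_n\phi$ on elements of $\cW_n$, which is at most $\sum_{j=1}^n\omega_j(\phi)$, is $o(n)$.

Let $\cS$ be the vector space of $\phi\in C(X)$ with \emph{summable variations}, that is, with $\sum_n\omega_n(\phi)<+\infty$. It contains the H\"older functions for any metric in which $\mesh\cW_n$ decays exponentially. In particular, $\cS$ is dense in $C(X)$.

\begin{lemma}\label{l:small}
Let $f$ be a coarse expanding system.
\begin{enumerate}
\item[\textnormal{(i)}] If $K\subseteq O\subseteq\fX_0$ with $K$ compact and $O$ open, then every good set of sufficiently large level that meets $K$ has its closure in $O$.
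\item[\textnormal{(ii)}] There is $l\in\N$ with the following property. For each good set $U$ of level at least $l$, some $V\in\cU_0$ contains the closures of all good sets of level at least $l$ that meet $U$.
\item[\textnormal{(iii)}] If $O\subseteq\fX_0$ is open and meets $X$, then for all sufficiently large $t$ we have $f^t(O\cap X)=X$, and every good set has an $f^t$-pullback with closure in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose an open set $O'$ with $K\subseteq O'\subseteq\overline{O'}\subseteq O$, and apply \ax{Expans} to $\{O',\fX_0\setminus K\}$.

For (ii), cover $X$ by finitely many open sets $N_i$, each with compact closure inside some $V_i\in\cU_0$. A good set of large level lies in some $N_i$. Now apply (i) to $\overline{N_i}\subseteq V_i$.

For (iii), choose an open set $N$ that meets $X$ and has compact closure in $O$. By \ax{Irred} and the total invariance of $X$, we have $f^t(N\cap X)=X$ for large $t$. So every good set has an $f^t$-pullback that meets $N$. This pullback has level at least $t$, and (i) applies.
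\end{proof}

\begin{lemma}\label{l:periodic}
Let $f$ be a coarse expanding system, $n\in\N$, and $U\in\cU_n$ with $\overline U\subseteq f^n(U)$. Then the local degrees of $f^n$ at its fixed points in $U$ add up to $\deg(f^n|_U)$.
\end{lemma}

\begin{proof}
Put $F\coloneqq f^n$. Call a good set $Q$ of level at least $n$ \emph{nested} if $\overline Q\subseteq F(Q)$. Its \emph{children} are the $F$-pullbacks of $Q$ that meet $Q$. The closure of a child $Q'$ lies in a single $F$-pullback of $F(Q)$, which must be $Q$. So $Q'$ is nested. By \eqref{e:degree} at a point $y\in Q$, the degrees of $F$ on the children add up to $\deg(F|_Q)$.

Thus each generation of descendants of $U$ consists of disjoint sets whose degrees add up to $\deg(F|_U)$. In particular, there are only finitely many infinite lines of descent $U=Q_0\supseteq Q_1\supseteq\cdots$. Along such a line, $\overline{Q_{j+1}}\subseteq Q_j=F(Q_{j+1})$, so the traces shrink to a fixed point $x$ of $F$. For large $j$, $x$ is the only point of $F^{-1}(x)$ in $Q_j$, and therefore $\deg(F|_{Q_j})=\deg(F;x)$. Distinct lines give distinct points. Conversely, a fixed point in a nested set lies in one of its children, so every fixed point in $U$ arises in this way. Summing over a late generation proves the lemma.
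\end{proof}

\begin{lemma}\label{l:thin}
A coarse expanding system satisfies \ax{Thin} if \ax{Deg} holds, or if at most countably many points of $B$ have a dense forward orbit in $X$.
\end{lemma}

\begin{proof}
Under \ax{Deg}, $n\chi(\mu)=\int\log\deg(f^n;x)\diff\mu(x)\leq\log p$ for all $n$ and all $\mu\in\cM$. So $\chi(\mu)=0$, which means $\mu(B)=0$. Now let $\mu$ be ergodic with full support. Then $\mu$-almost every orbit is dense. Also $\mu$ has no atoms, since otherwise it would be carried by a periodic orbit. This proves the second assertion.
\end{proof}

\section{The Assumptions}\label{s:assumptions}
The following conventions are in force throughout Sections~\ref{s:tail}, \ref{s:equilibrium}, and~\ref{s:LD}.

\begin{assumptions}\quad
\begin{enumerate}
\item[(1)] $f$ is a coarse expanding system of degree $d$, with repellor $X$ and good open covers $\{\cU_n\}_{n\in\N_0}$.
\item[(2)] $X$ carries a compatible metric, and $l$ is the integer in Lemma~\ref{l:small}~(ii).
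\item[(3)] $\kappa(x)\coloneqq\log\deg(f;x)$ for $x\in X$. Thus $\kappa$ is upper semi-continuous and $S_n\kappa=\log\deg(f^n;\cdot)$.
\end{enumerate}
\end{assumptions}

Conditions \ax{Deg} and \ax{Thin} are assumed only where we say so.

\section{Tail entropy}\label{s:tail}

\subsection{Basic concepts}
For open covers $\xi$ and $\eta$ of $X$, let $N(\xi|\eta)$ be the least number such that each element of $\eta$ can be covered by that many elements of $\xi$. Following \cite{Mi76}, put
\begin{equation*}
h(f|\eta)\coloneqq\sup_\xi\lim_{n\to+\infty}\frac1n\log N(\xi^n|\eta^n),
\qquad
h^*(f)\coloneqq\inf_\eta h(f|\eta).
\end{equation*}
Refining $\eta$ does not increase $h(f|\eta)$, and $h(f|\{X\})=\htop(f)$. The map is \emph{$h$-expansive} if $h(f|\eta)=0$ for some $\eta$. It is \emph{forward expansive} if for some $\delta>0$ no two distinct points have forward orbits that stay $\delta$-close. Forward expansive maps are $h$-expansive (see \cite{Bo72}). We will use Misiurewicz's inequality \cite[Section~4]{Mi76}:
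\begin{equation}\label{e:misiurewicz}
\limsup_{\nu\to\mu}h_\nu(f)\leq h_\mu(f)+h^*(f)\qquad\text{for each }\mu\in\cM.
\end{equation}

\subsection{Technical lemmas}
The first lemma is standard.

\begin{lemma}\label{l:birkhoff}
Let $u$ be a bounded upper semi-continuous function on a compact metric space with a continuous self-map. Then $\frac1n\max S_nu$ converges to the maximum of $\int\!u\diff\mu$ over invariant probability measures, and this maximum is attained at an ergodic measure.
\end{lemma}

\begin{proof}
The limit exists by subadditivity, and it is at least $\int\!u\diff\mu$ for each invariant $\mu$. Let $x_n$ maximize $S_nu$. Any limit point $\mu$ of $W_n(x_n)$ is invariant, and $\int\!u\diff\mu\geq\lim\frac1nS_nu(x_n)$ by upper semi-continuity. Now pass to an ergodic component.
\end{proof}

The next lemma reduces upper bounds to counting points in a single fiber.

\begin{lemma}\label{l:count}
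Let $\eta$ be a finite open cover of $X$, let $Y$ be a dense subset of $X$, and let $j_0\in\N_0$. For each $A\in\eta$, let $A^+\subseteq X$ contain all traces of level at least $j_0$ that meet $A$. Put
\begin{equation*}
b_n(y)\coloneqq\max_{A_0,\dots,A_{n-1}\in\eta}\card\Bigl(f^{-n}(y)\cap\bigcap_{i=0}^{n-1}f^{-i}(A_i^+)\Bigr).
\end{equation*}
Then $h(f|\eta)\leq\sup_{y\in Y}\limsup_n\frac1n\log b_n(y)$. In particular, if $f^k$ is at most $r$-to-one on each $A^+$, then $h(f|\eta)\leq\frac1k\log r$.
\end{lemma}

\begin{proof}
Given an open cover $\xi$, choose $j\geq j_0$ such that every trace of level at least $j$ lies in an element of $\xi$. Then every trace of level $n+j$ lies in an element of $\xi^n$. Choose $y_V\in V\cap Y$ for each $V\in\cU_j$.

Let $A=\bigcap_{i<n}f^{-i}(A_i)\in\eta^n$. Suppose that $U\in\cU_{n+j}$ meets $A$, and put $V\coloneqq f^n(U)$. Then $U$ contains a point $x\in f^{-n}(y_V)$, and $f^i(x)\in f^i(U)\cap X\subseteq A_i^+$ for $i<n$. Distinct pullbacks of $V$ are disjoint, so at most $b_n(y_V)$ of them meet $A$. Hence $N(\xi^n|\eta^n)\leq\sum_{V\in\cU_j}b_n(y_V)$, which proves the first assertion.

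For the second, write $n=sk+e$ with $0\leq e<k$. For a point $x$ counted by $b_n(y)$ there are at most $d^k$ choices for $f^{sk}(x)$. There are then at most $r$ choices for each of $f^{(s-1)k}(x),\dots,f^k(x),x$ in turn. So $b_n(y)\leq d^kr^s$.
\end{proof}

For lower bounds we use a horseshoe. By Lemma~\ref{l:small}~(ii) and pulling back, every good set of level at least $m+l$ lies in a good set of level $m$.

\begin{lemma}\label{l:horseshoe}
Let $m\in\N_0$, $k,t\in\N$, and $U\in\cU_{m+l+k}$. Suppose that a good set $O$ has $r$ distinct $f^k$-pullbacks $O_1,\dots,O_r\subseteq U$, and that $U$ has an $f^t$-pullback $Q$ with $\overline Q\subseteq O$. Then $h(f|\cW_m)\geq(\log r)/(k+t)$.
\end{lemma}

\begin{proof}
The sets $K_i\coloneqq O_i\cap f^{-k}(\overline Q\cap X)$ are compact and pairwise disjoint. Choose an open cover $\xi$ with no element meeting two of them.

Each point of $U\cap X$ has an $f^{k+t}$-preimage in each of the sets $O_i\cap f^{-k}(Q)\cap X\subseteq K_i\subseteq U$. So for each word $(i_0,\dots,i_{s-1})\in\{1,\dots,r\}^s$ there is $x\in X$ with $f^{j(k+t)}(x)\in O_{i_j}\cap f^{-k}(Q)$ for all $j<s$. No element of $\xi^{s(k+t)}$ contains two of these $r^s$ points. On the other hand, for $s(k+t)$ steps all their orbits pass cyclically through the same sets $U,\dots,f^{k-1}(U),Q,\dots,f^{t-1}(Q)$, each of level at least $m+l$. So all of them lie in one element of $\cW_m^{s(k+t)}$.
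\end{proof}

\subsection{The upper bound and the proof of Theorem~\ref{t:B}}

\begin{prop}\label{p:upper}
$h^*(f)\leq\Delta(f)$.
\end{prop}

\begin{proof}
Fix $k\in\N$ and put $r\coloneqq\max_{x\in X}\deg(f^k;x)$. Each point of $X$ has a neighborhood on which $f^k$ is at most $r$-to-one. By compactness there is $\epsilon>0$ such that the same holds on every subset of $X$ of diameter at most $3\epsilon$. Apply Lemma~\ref{l:count} to a cover $\eta$ of mesh at most $\epsilon$, with $A^+$ the closed $\epsilon$-neighborhood of $A$. We get $h^*(f)\leq\frac1k\log r$. Let $k\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
(i)$\Rightarrow$(ii). There is $\epsilon>0$ such that $f$ is injective on subsets of $X$ of diameter at most $2\epsilon$. Choose $j$ with $\mesh\cW_i\leq\epsilon$ for $i\geq j$. Choose $\delta\in(0,\epsilon]$ such that any two $\delta$-close points lie in a common element of $\cW_j$. Suppose that the orbits of $x$ and $x'$ stay $\delta$-close.

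Given $n$, choose $V\in\cU_j$ containing $f^n(x)$ and $f^n(x')$, and let $U$ be its $f^n$-pullback containing $x$. There is $x''\in U$ with $f^n(x'')=f^n(x')$. Since $|f^i(x'')-f^i(x')|\leq2\epsilon$ for $i\leq n$, descending induction on $i$ gives $x''=x'$. So $|x-x'|\leq\mesh\cW_{n+j}$ for all $n$, and $x=x'$.

(ii)$\Rightarrow$(iii) was recalled above.

(iii)$\Rightarrow$(i). Suppose that $c\in B$. Fix $m$, and choose $U\in\cU_{m+l+1}$ containing $c$. Then $U\cap X$ contains two distinct points with the same image $y$. A good set $O\ni y$ of large level lies in $f(U)$, and its pullbacks containing these two points are distinct. Lemma~\ref{l:small}~(iii) provides a pullback $Q$ of $U$ with $\overline Q\subseteq O$. So $h(f|\cW_m)>0$ by Lemma~\ref{l:horseshoe}. Every open cover is refined by some $\cW_m$, so $f|_X$ is not $h$-expansive.

\smallskip
Now assume \ax{Deg} and $B\neq\emptyset$.

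\emph{Upper bound.} Let $m>l$ and $U\in\cU_m$. Apply Lemma~\ref{l:small}~(ii) to $f^{m-l}(U)$ to get $V\in\cU_0$, and let $U^+$ be the $f^{m-l}$-pullback of $V$ containing $U$. Then $U^+$ contains every good set of level at least $m$ that meets $U$, and $f^{m-l}$ is at most $p$-to-one on $U^+$. By Lemma~\ref{l:count}, $h(f|\cW_m)\leq(\log p)/(m-l)$.

\emph{Lower bound.} Choose $n$ and $U_*\in\cU_n$ with $\deg(f^n|_{U_*})=p$. Since degrees multiply, every pullback of $U_*$ maps onto $U_*$ with degree $1$. By Lemma~\ref{l:small}~(iii), each $V\in\cU_0$ contains a pullback $O_V$ of $U_*$. By the same lemma there is $t_0\in\N$ such that, for each $V\in\cU_0$, every good set has an $f^{t_0}$-pullback with closure in $O_V$. Choose $k$ and $c\in X$ with $\deg(f^k;c)=q$. None of these choices depends on $m$.

Put $M\coloneqq m+l$. Choose $U\in\cU_{M+k}$ containing $c$, and let $V\coloneqq f^{M+k}(U)$. Let $O$ be an $f^M$-pullback of $O_V$ contained in $f^k(U)$. All pullbacks of $O$ have degree $1$, so by \eqref{e:degree} exactly $\deg(f^k|_U)\geq q$ of its $f^k$-pullbacks lie in $U$. Let $Q_0$ be an $f^{t_0}$-pullback of $U$ with closure in $O_V$, and let $Q$ be an $f^M$-pullback of $Q_0$ that meets $O$. Then $\overline Q\subseteq O$. Lemma~\ref{l:horseshoe} with $t=M+t_0$ gives $h(f|\cW_m)\geq(\log q)/(m+l+k+t_0)$.
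\end{proof}

\section{Equilibrium states}\label{s:equilibrium}

\subsection{Basic concepts}
By the Variational Principle, $P(f,\phi)=\sup_{\mu\in\cM}\bigl(h_\mu(f)+\int\!\phi\diff\mu\bigr)$, and an \emph{equilibrium state} is a measure that attains this supremum. We refer to \cite{Wa82} for standard facts about entropy. For $\phi\in C(X)$ define
\begin{equation*}
\cL_\phi u(y)\coloneqq\sum_{x\in f^{-1}(y)}\deg(f;x)\,e^{\phi(x)}u(x),\qquad y\in X.
\end{equation*}
Let $V\in\cU_m$, $y,y'\in V\cap X$, and $u\in C(X)$. Grouping preimages by the pullbacks of $V$ and using \eqref{e:degree}, we get
\begin{equation}\label{e:distortion}
\bigl|\log\cL_\phi^n(e^u)(y)-\log\cL_\phi^n(e^u)(y')\bigr|\leq\omega_{m+n}(u)+\sum_{j=m+1}^{m+n}\omega_j(\phi).
\end{equation}
In particular, $\cL_\phi$ maps $C(X)$ to itself. Put $\Lambda(\phi)\coloneqq\lim_n\frac1n\log\|\cL_\phi^n1\|$, and
\begin{equation*}
Z_n(\phi)\coloneqq\sum_{U\in\cU_n}\sup_{U\cap X}e^{S_n\phi},
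\qquad
\hZ_n(\phi)\coloneqq\sum_{U\in\cU_n}\deg(f^n|_U)\sup_{U\cap X}e^{S_n\phi}.
\end{equation*}
For $y\in V\cap X$ with $V\in\cU_0$, the number $\cL_\phi^n1(y)$ agrees, up to a factor $e^{o(n)}$, with the part of $\hZ_n(\phi)$ coming from the pullbacks of $V$. Hence $\frac1n\log\hZ_n(\phi)\to\Lambda(\phi)$.

\subsection{The corrected entropy}

\begin{lemma}\label{l:key}
For all $\mu\in\cM$ and $\phi\in C(X)$,
\begin{equation*}
h_\mu(f)+\int\!\phi\diff\mu\leq\liminf_{n\to+\infty}\frac1n\log Z_n(\phi)
\qquad\text{and}\qquad
\hh(\mu)+\int\!\phi\diff\mu\leq\Lambda(\phi).
\end{equation*}
In particular, $0\leq\hh\leq\log d$.
\end{lemma}

\begin{proof}
Partition $X$ into Borel sets $A_V\subseteq V$, $V\in\cU_0$. Let $\zeta_n$ be the partition of $X$ into the sets $D_U\coloneqq U\cap f^{-n}(A_{f^n(U)})$, $U\in\cU_n$. It refines $f^{-i}(\zeta_{n-i})$ for $0\leq i\leq n$, and $\mesh\zeta_n\to0$. So for each finite Borel partition $\xi$ we have $H_\mu(\xi|\zeta_j)\to0$, and
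\begin{equation*}
H_\mu(\xi^n)\leq H_\mu(\zeta_n)+\sum_{i=0}^{n-1}H_\mu\bigl(f^{-i}(\xi)\big|\zeta_n\bigr)
\leq H_\mu(\zeta_n)+\sum_{j=1}^nH_\mu(\xi|\zeta_j)=H_\mu(\zeta_n)+o(n).
\end{equation*}
Thus $h_\mu(f)\leq\liminf_n\frac1nH_\mu(\zeta_n)$.

For any real numbers $a_U$, Jensen's inequality gives $H_\mu(\zeta_n)+\sum_U\mu(D_U)a_U\leq\log\sum_Ue^{a_U}$. The first inequality follows with $a_U=\sup_{U\cap X}S_n\phi$. For the second, add $\log\deg(f^n|_U)$ to $a_U$, and note that this number is at least $S_n\kappa$ on $U\cap X$. Finally, $\cL_01=d$, so $\Lambda(0)=\log d$.
\end{proof}

For $\mu\in\cM$, disintegrate $\mu=\int\!\mu_y\diff\mu(y)$, where $\mu_y$ is a probability measure on $f^{-1}(y)$. Put $\lambda_\mu(x)\coloneqq\mu_{f(x)}(\{x\})$.

\begin{prop}\label{p:rokhlin}
For each $\mu\in\cM$ we have $h_\mu(f)=-\int\log\lambda_\mu\diff\mu$ and
\begin{equation}\label{e:DV}
\hh(\mu)=\inf_{u\in C(X)}\int\bigl(\log\cL_0(e^u)-u\bigr)\diff\mu.
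\end{equation}
In particular, $\hh$ is affine and upper semi-continuous on $\cM$.
\end{prop}

\begin{proof}
Let $F\coloneqq-\int\log\lambda_\mu\diff\mu$, and let $J$ be the right-hand side of \eqref{e:DV}. We prove that
\begin{equation*}
\hh(\mu)\leq J\leq F+\chi(\mu)\leq\hh(\mu).
\end{equation*}

Given $u\in C(X)$, the potential $\phi\coloneqq u-\log\cL_0(e^u)\circ f$ satisfies $\cL_\phi1=1$. So $\Lambda(\phi)=0$, and Lemma~\ref{l:key} gives the first inequality.

The infimum $J$ does not change if we allow bounded Borel functions $u$. Indeed, such a function is a limit in $L^1(\mu+\cL_0^*\mu)$ of uniformly bounded continuous functions $u_k$. Then $\cL_0(e^{u_k})\to\cL_0(e^u)$ in $L^1(\mu)$, and these functions are bounded away from $0$. For $s\in(0,1)$ take $u\coloneqq\log\max\{\lambda_\mu,s\}-\kappa$. Then $\cL_0(e^u)\leq1+ds$ almost everywhere, and $-\int\!u\diff\mu\leq F+\chi(\mu)$. Letting $s\to0$ gives the second inequality.

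Let $\mathscr B$ be the Borel $\sigma$-algebra. For each finite partition $\xi$,
\begin{equation*}
\int\!H_{\mu_y}(\xi)\diff\mu(y)=H_\mu\bigl(\xi\big|f^{-1}(\mathscr B)\bigr)\leq H_\mu\Bigl(\xi\Big|\bigvee_{i\geq1}f^{-i}(\xi)\Bigr)\leq h_\mu(f).
\end{equation*}
As $\mesh\xi\to0$, the left-hand side tends to $F$ by bounded convergence. This gives the third inequality.

Finally, $h_\mu(f)$ and $\chi(\mu)$ are affine in $\mu$, and \eqref{e:DV} is an infimum of continuous functions of $\mu$.
\end{proof}

\begin{prop}\label{p:RPF}
For each $\phi\in\cS$ there is a positive function $v\in C(X)$ with $\cL_\phi v=e^{\Lambda(\phi)}v$. Put $g\coloneqq\phi+\log v-\log v\circ f-\Lambda(\phi)$. Then $\cL_g^*$ fixes exactly one probability measure $\mu_\phi$, and $\cL_g^nu\to\int\!u\diff\mu_\phi$ uniformly for each $u\in C(X)$. The measure $\mu_\phi$ is invariant and mixing, and has full support. It is the only $\mu\in\cM$ with $\hh(\mu)+\int\!\phi\diff\mu=\Lambda(\phi)$.
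\end{prop}

\begin{proof}
\emph{Step 1. The eigenfunction.} Put $\Phi\coloneqq\sum_{j\geq1}\omega_j(\phi)$, and choose $t$ with $f^t(V\cap X)=X$ for all $V\in\cU_0$. Given $y,y'\in X$, choose $V\in\cU_0$ containing $y$, and $z\in V\cap f^{-t}(y')$. By \eqref{e:distortion},
\begin{equation*}
\cL_\phi^n1(y)\leq e^\Phi\cL_\phi^n1(z)\leq e^{\Phi+t\|\phi\|}\cL_\phi^{n+t}1(y')\leq e^{\Phi+t\|\phi\|}\|\cL_\phi^t1\|\,\cL_\phi^n1(y').
\end{equation*}
By super- and submultiplicativity, $\min\cL_\phi^n1\leq e^{n\Lambda(\phi)}\leq\max\cL_\phi^n1$. Hence, for each $u\in C(X)$, the functions $e^{-n\Lambda(\phi)}\cL_\phi^n(e^u)$ are uniformly bounded above and away from $0$. They are equicontinuous, since the right-hand side of \eqref{e:distortion} tends to $0$ as $m\to+\infty$, uniformly in $n$. For $u=0$, any limit point $v$ of their Ces\`aro averages is a positive eigenfunction with eigenvalue $e^{\Lambda(\phi)}$.

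\emph{Step 2. Convergence.} We have $\cL_g1=1$ and $\cL_g^nu=v^{-1}e^{-n\Lambda(\phi)}\cL_\phi^n(uv)$. By Step~1 and linearity, $\{\cL_g^nu\}$ is relatively compact in $C(X)$ for each $u\in C(X)$. The numbers $\max\cL_g^nu$ decrease to a limit $c$. So any limit point $u_*$ satisfies $\max\cL_g^ku_*=c$ for all $k\geq0$. If this maximum is attained at $y_k$, then $u_*=c$ on $f^{-k}(y_k)$. By Lemma~\ref{l:small}~(iii), the union of these sets is dense. Thus $u_*\equiv c$, and $\cL_g^nu\to c$ uniformly.

The functional $u\mapsto c$ is given by a probability measure $\mu_\phi$, which is clearly the unique fixed point of $\cL_g^*$ in $\cP(X)$. For $u,w\in C(X)$,
\begin{equation}\label{e:duality}
\int\!u\cdot(w\circ f^n)\diff\mu_\phi=\int\!w\cdot\cL_g^nu\diff\mu_\phi,
\end{equation}
which gives invariance and mixing. If $u\geq0$ and $u\not\equiv0$, then $\cL_g^nu>0$ everywhere for large $n$, so $\int\!u\diff\mu_\phi>0$. Hence $\mu_\phi$ has full support.

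\emph{Step 3. The variational property.} By Proposition~\ref{p:rokhlin}, for each $\mu\in\cM$,
\begin{equation*}
\hh(\mu)+\int\!\phi\diff\mu-\Lambda(\phi)
=\int\sum_{x\in f^{-1}(y)}\lambda_\mu(x)\log\frac{\deg(f;x)e^{g(x)}}{\lambda_\mu(x)}\diff\mu(y).
\end{equation*}
The inner sum is at most $0$. It vanishes if and only if $\lambda_\mu=\deg(f;\cdot)e^g$ on $f^{-1}(y)$. If this holds for $\mu$-almost every $y$, then $\cL_g^*\mu=\mu$, so $\mu=\mu_\phi$. Conversely, it holds almost everywhere for $\mu_\phi$, by \eqref{e:duality} with $n=1$.
\end{proof}

By Lemma~\ref{l:key} and Proposition~\ref{p:RPF}, $\Lambda=\hP$ on $\cS$. Both functions are $1$-Lipschitz, so
\begin{equation}\label{e:VP}
\Lambda(\phi)=\hP(\phi)\qquad\text{for all }\phi\in C(X).
\end{equation}
Extend $\hh$ by $-\infty$ to all other finite signed measures. The extension is concave and weak$^*$ upper semi-continuous, so the Fenchel--Moreau theorem gives
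\begin{equation}\label{e:legendre}
\hh(\nu)=\inf_{\psi\in C(X)}\Bigl(\hP(\psi)-\int\!\psi\diff\nu\Bigr)\qquad\text{for all }\nu\in C(X)^*.
\end{equation}

\begin{lemma}\label{l:approx}
For each $\mu\in\cM$ there are $\phi_k\in\cS$ with $\mu_{\phi_k}\to\mu$ and $\hh(\mu_{\phi_k})\to\hh(\mu)$.
\end{lemma}

\begin{proof}
Let $\psi_1,\psi_2,\ldots\in\cS$ be dense in $C(X)$. Put $c_i(\nu)\coloneqq\int\!\psi_i\diff\nu-\int\!\psi_i\diff\mu$. The upper semi-continuous function $\hh(\nu)-k\sum_{i\leq k}c_i(\nu)^2$ attains its maximum over $\cM$ at some $\nu_k$. Comparing with $\nu=\mu$ gives $\hh(\nu_k)\geq\hh(\mu)$ and $k\sum_{i\leq k}c_i(\nu_k)^2\leq\log d$. So $\nu_k\to\mu$, and $\hh(\nu_k)\to\hh(\mu)$ by upper semi-continuity.

Since $\hh$ is affine, we may differentiate at $\nu_k$ along the segment to any $\nu\in\cM$. This yields
\begin{equation*}
\hh(\nu)-\hh(\nu_k)-2k\sum_{i\leq k}c_i(\nu_k)\Bigl(\int\!\psi_i\diff\nu-\int\!\psi_i\diff\nu_k\Bigr)\leq0.
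\end{equation*}
So $\nu_k$ maximizes $\hh(\nu)+\int\!\phi_k\diff\nu$, where $\phi_k\coloneqq-2k\sum_{i\leq k}c_i(\nu_k)\psi_i\in\cS$. By Proposition~\ref{p:RPF}, $\nu_k=\mu_{\phi_k}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:A} and~\ref{t:C}}
If \ax{Thin} holds, then $\chi(\mu_\phi)=0$ for all $\phi\in\cS$. For such $\phi$ we get $P(f,\phi)\geq h_{\mu_\phi}(f)+\int\!\phi\diff\mu_\phi=\hP(\phi)\geq P(f,\phi)$. By density and continuity,
\begin{equation}\label{e:PP}
\ax{Thin}\text{ implies that }P(f,\phi)=\hP(\phi)\text{ for all }\phi\in C(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The inequality is Proposition~\ref{p:upper}. Assume \ax{Thin} and fix $\mu\in\cM$. Since $h_\nu(f)\leq\hh(\nu)$ and $\hh$ is upper semi-continuous, we have $\limsup_{\nu\to\mu}h_\nu(f)\leq\hh(\mu)$. The measures in Lemma~\ref{l:approx} are mixing, have full support, and have entropy $\hh(\mu_{\phi_k})\to\hh(\mu)$. This proves the formula for the upper limit. By \eqref{e:misiurewicz}, $h^*(f)\geq\chi(\mu)$ for every $\mu\in\cM$, so $h^*(f)\geq\Delta(f)$ by Lemma~\ref{l:birkhoff}.

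Suppose that $B$ is countable, so that \ax{Thin} holds. An ergodic measure with $\chi(\mu)>0$ has an atom, and so is carried by a periodic orbit. For the measure on the orbit of a point $x=f^n(x)$, we have $\chi(\mu)=\frac1n\log\deg(f^n;x)$. Periodic points exist by Lemmas~\ref{l:small}~(iii) and~\ref{l:periodic}. The last formula now follows from Lemma~\ref{l:birkhoff}.
\end{proof}

The proof of Theorem~\ref{t:C} uses two known results.
\begin{itemize}
\item The Bishop--Phelps theorem, in the following form \cite[Theorem~V.1.1]{Is79}. If $\Psi$ is a continuous convex function on a Banach space and $\mu$ is a continuous linear functional with $\mu\leq\Psi$, then $\mu$ is a norm limit of subgradients of $\Psi$.
\item O.~Jenkinson's theorem \cite{Je06}. For each ergodic $\nu\in\cM$ there is $\psi\in C(X)$ such that $\nu$ is the only maximizer of $\mu\mapsto\int\!\psi\diff\mu$ on $\cM$.
\end{itemize}

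\begin{proof}[Proof of Theorem~\ref{t:C}]
By \eqref{e:PP}, the equilibrium states of $\phi\in C(X)$ are exactly the maximizers of $\hh(\mu)+\int\!\phi\diff\mu$ that satisfy $\chi(\mu)=0$. So the first assertion follows from Proposition~\ref{p:RPF}.

The implication (iv)$\Rightarrow$(i) follows from Theorem~\ref{t:A}, (i)$\Rightarrow$(ii) from \eqref{e:misiurewicz}, and (ii)$\Rightarrow$(iii) from the compactness of $\cM$.

Suppose that (iv) fails for some $\mu\in\cM$. We have $\int\!\psi\diff\mu\leq\hP(\psi)$ for all $\psi\in C(X)$. By the Bishop--Phelps theorem, $\hP$ has a subgradient $\nu$ at some $\phi\in C(X)$ with $\|\nu-\mu\|<\mu(B)$ in total variation. By \eqref{e:legendre}, $\nu\in\cM$ and $\hh(\nu)+\int\!\phi\diff\nu=\hP(\phi)$. Also $\nu(B)>0$. Entropy and integrals respect the ergodic decomposition, so we may replace $\nu$ by an ergodic component with both properties. Choose $\psi$ for $\nu$ by Jenkinson's theorem. Then $\nu$ is the only maximizer in the definition of $\hP(\phi+\psi)$, and $\chi(\nu)>0$. Hence $\phi+\psi$ has no equilibrium state, and (iii) fails.
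\end{proof}

\section{Level-$2$ large deviation principles and equidistribution}\label{s:LD}

\subsection{Basic concepts}
A sequence $\{\Omega_n\}$ of Borel probability measures on $\cP(X)$ satisfies a \emph{level-$2$ large deviation principle} with lower semi-continuous rate function $I$ if
\begin{equation*}
\limsup_{n\to+\infty}\frac1n\log\Omega_n(\fF)\leq-\inf_\fF I
\qquad\text{and}\qquad
\liminf_{n\to+\infty}\frac1n\log\Omega_n(\fG)\geq-\inf_\fG I
\end{equation*}
for all closed $\fF\subseteq\cP(X)$ and all open $\fG\subseteq\cP(X)$. We use the following standard fact (\cite[Theorem~2.1]{Ki90}, \cite[Theorem~4.5.3]{DZ98}). If $R(\psi)\coloneqq\lim_n\frac1n\log\int e^{n\int\psi\diff\nu}\diff\Omega_n(\nu)$ exists for all $\psi\in C(X)$, then the upper bound holds with $I(\nu)=\sup_\psi\bigl(\int\!\psi\diff\nu-R(\psi)\bigr)$.

\subsection{Characterizations of pressure}

\begin{prop}\label{p:pressure}
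Let $E_n$ be as in Theorem~\ref{t:D}. Then $E_n$ is finite and nonempty for large $n$, and for each $\phi\in C(X)$,
\begin{equation*}
\lim_{n\to+\infty}\frac1n\log\sum_{x\in E_n}\deg(f^n;x)e^{S_n\phi(x)}=\hP(\phi),
\qquad
\liminf_{n\to+\infty}\frac1n\log\sum_{x\in E_n}e^{S_n\phi(x)}\geq P(f,\phi).
\end{equation*}
\end{prop}

\begin{proof}
We first show that the weighted sum is at most $\hZ_n(\phi)$ when $n\geq l$. For preimages this follows from \eqref{e:degree}. Let $f^n(x)=x$. Apply Lemma~\ref{l:small}~(ii) to a good set of level $l$ containing $x$, to get $V\in\cU_0$. The $f^n$-pullback $U$ of $V$ containing $x$ satisfies $\overline U\subseteq V$. So Lemma~\ref{l:periodic} gives the bound, and the finiteness of $E_n$.

For the lower bounds, choose $t$ such that Lemma~\ref{l:small}~(iii) holds for every $O\in\cU_0$. Let $n>t$, $U\in\cU_{n-t}$, and $V\coloneqq f^{n-t}(U)$. We define a subset $E(U)$ of $E_n$ as follows.
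\begin{itemize}
\item For preimages, fix $y_V\in V\cap f^{-t}(x_n)$ and put $E(U)\coloneqq U\cap f^{-(n-t)}(y_V)$.
\item For periodic points, choose an $f^t$-pullback $U'$ of $U$ with $\overline{U'}\subseteq V=f^n(U')$, and put $E(U)\coloneqq E_n\cap U'$.
\end{itemize}
By \eqref{e:degree} or Lemma~\ref{l:periodic}, the local degrees of $f^n$ on $E(U)$ add up to at least $\deg(f^{n-t}|_U)$. In particular, $E(U)\neq\emptyset$. For $x\in E(U)$, either $x$ or $f^t(x)$ lies in $U$, so $S_n\phi(x)\geq\sup_{U\cap X}S_{n-t}\phi-o(n)$, uniformly in $U$. The sets $E(U)$ with a common $V$ are disjoint. So the two sums in the statement are at least
\begin{equation*}
e^{-o(n)}\hZ_{n-t}(\phi)/\card\cU_0
\qquad\text{and}\qquad
e^{-o(n)}Z_{n-t}(\phi)/\card\cU_0,
\end{equation*}
respectively. The proposition follows from \eqref{e:VP} and Lemma~\ref{l:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:D}}

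\begin{lemma}\label{l:LD}
Let $\phi\in C(X)$, and let $\{\Omega_n\}$ be a sequence of Borel probability measures on $\cP(X)$ with
\begin{equation}\label{e:mgf}
\lim_{n\to+\infty}\frac1n\log\int e^{n\int\psi\diff\nu}\diff\Omega_n(\nu)=\hP(\phi+\psi)-\hP(\phi)\qquad\text{for all }\psi\in C(X).
\end{equation}
Then $\{\Omega_n\}$ satisfies a level-$2$ large deviation principle with rate function $I^\phi$. If $\phi\in\cS$, then $\Omega_n\to\delta_{\mu_\phi}$.
\end{lemma}

\begin{proof}
The function $I^\phi$ is lower semi-continuous by Proposition~\ref{p:rokhlin}. The upper bound follows from \eqref{e:legendre} and the fact recalled above. If $\phi\in\cS$, then $\mu_\phi$ is the only zero of $I^\phi$. So $I^\phi$ has a positive minimum outside each open neighborhood of $\mu_\phi$, and $\Omega_n\to\delta_{\mu_\phi}$.

For the lower bound, let $\fG$ be open, $\mu\in\fG\cap\cM$, and $\epsilon>0$. By Lemma~\ref{l:approx} there is $\theta\in\cS$ with $\mu_\theta\in\fG$ and $I^\phi(\mu_\theta)<I^\phi(\mu)+\epsilon$. Define probability measures by
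\begin{equation*}
\mathrm d\Omega_n'(\nu)\coloneqq c_n^{-1}e^{n\int(\theta-\phi)\diff\nu}\diff\Omega_n(\nu).
\end{equation*}
Then $\frac1n\log c_n\to\hP(\theta)-\hP(\phi)$, and $\{\Omega_n'\}$ satisfies \eqref{e:mgf} with $\theta$ in place of $\phi$. By the first paragraph, $\Omega_n'(\fG')\to1$, where $\fG'$ is the open set of $\nu\in\fG$ with $\int(\theta-\phi)\diff\nu<\int(\theta-\phi)\diff\mu_\theta+\epsilon$. Since $\hP(\theta)=\hh(\mu_\theta)+\int\!\theta\diff\mu_\theta$, we obtain
\begin{equation*}
\liminf_{n\to+\infty}\frac1n\log\Omega_n(\fG)\geq\hP(\theta)-\hP(\phi)-\int(\theta-\phi)\diff\mu_\theta-\epsilon=-I^\phi(\mu_\theta)-\epsilon>-I^\phi(\mu)-2\epsilon.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
We verify \eqref{e:mgf} in each case. For $\Omega_n$, the integral in \eqref{e:mgf} is the quotient of the weighted sums over $E_n$ for $\phi+\psi$ and for $\phi$. So Proposition~\ref{p:pressure} applies when $w_n=\deg(f^n;\cdot)$. Under \ax{Thin}, the same proposition and \eqref{e:PP} give the same limits for all weights between $1$ and $\deg(f^n;\cdot)$.

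For $(W_n)_*\mu_\phi$, with $g$ as in Proposition~\ref{p:RPF}, the integral is $\int e^{S_n\psi}\diff\mu_\phi=\int\cL_{g+\psi}^n1\diff\mu_\phi$. The base points in Proposition~\ref{p:pressure} are arbitrary, so $\frac1n\log\cL_{g+\psi}^n1\to\hP(g+\psi)$ uniformly. By \eqref{e:hats}, this limit equals $\hP(\phi+\psi)-\hP(\phi)$.

The theorem now follows from Lemma~\ref{l:LD}, \eqref{e:PP}, and Theorem~\ref{t:C}.
\end{proof}

Taking barycenters in Theorem~\ref{t:D}~(ii), we obtain the following.

\begin{cor}[Equidistribution]
For every coarse expanding system and every $\phi\in\cS$, the measures $\int\!\nu\diff\Omega_n(\nu)$ on $X$ converge to $\mu_\phi$ in the weak$^*$ topology.
\end{cor}

\section{Examples}\label{s:examples}

\subsection{A family of coarse expanding systems}
Let $\T\coloneqq\R/\Z$ and $T(a)\coloneqq2a$. Given a nonempty, closed, nowhere dense set $\Sigma\subseteq\T$, put $\rho(a)\coloneqq\dist(a,\Sigma)$ and
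\begin{equation*}
X_\Sigma\coloneqq\bigl\{(a,t_0,t_1,\dots)\in\T\times[-1,1]^{\N_0}:|t_k|=\rho(T^ka)\text{ for all }k\in\N_0\bigr\}.
\end{equation*}
This space is compact in the metric $\max\{|a-a'|,\,\sup_k2^{-k}|t_k-t_k'|\}$. Let $\pi\colon X_\Sigma\to\T$ be the projection to the first coordinate, and define
\begin{equation*}
f(a,t_0,t_1,\dots)\coloneqq(Ta,t_1,t_2,\dots).
\end{equation*}

\begin{lemma}\label{l:family}
The space $X_\Sigma$ is connected and locally connected. With $\fX_0=\fX_1=X_\Sigma$, the map $f$ is a coarse expanding system of degree $4$. Its local degree is $2$ on $B=\pi^{-1}(\Sigma)$ and $1$ elsewhere.
\end{lemma}

\begin{proof}
Let $J$ be an open arc or the whole circle. Let $R(J)$ be the set of $k$ with $T^k(J)\cap\Sigma=\emptyset$; it is finite. Prescribing the signs of $t_k$ for $k\in R(J)$ divides $\pi^{-1}(J)$ into finitely many open sets, which we call the \emph{cells} over $J$.

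A cell is the union of the connected sets $\{(a,(\sigma_k\rho(T^ka))_k):a\in J\}$, where $\sigma$ runs over the sign sequences with the prescribed values on $R(J)$. Two of these sets meet if their sign sequences differ in just one place. Those with eventually positive signs therefore have a connected union, and this union is dense in the cell. So the cells are the components of $\pi^{-1}(J)$. For $J=\T$ there is only one cell, so $X_\Sigma$ is connected.

On a cell, $t_k$ has constant sign if $k\in R(J)$, and $|t_k|\leq2^k|J|$ otherwise. So the cell has diameter at most $2|J|$. Thus the cells form a base of the topology, and $X_\Sigma$ is locally connected.

The preimages of $(b,s_0,s_1,\dots)$ are the points $(a,\pm\rho(a),s_0,s_1,\dots)$ with $Ta=b$. Hence $f$ is injective near a point with $a\notin\Sigma$. Near a point with $a\in\Sigma$ it is at most $2$-to-one, and it is not injective because $\Sigma$ is nowhere dense. So the local degrees are as stated, and they add up to $4$ on each fiber. Some fibers have four points, so $\deg(f)=4$. For condition (ii) in the definition of an FBC, take a short closed arc $J$ centered at $a$. Use $U=\pi^{-1}(J)$ if $a\in\Sigma$, and the part of $\pi^{-1}(J)$ where $t_0$ has the given sign if $a\notin\Sigma$.

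Let $\cU_0$ consist of the cells over finitely many proper open arcs that cover $\T$. Good sets of level $n$ are cells over arcs of length at most $2^{-n}$, so \ax{Expans} holds. If $T^n(J)=\T$, then $f^n$ maps each cell over $J$ onto $X_\Sigma$, so \ax{Irred} holds.
\end{proof}

We also need Sturmian sets. For $\tau\in(0,1)$, let $K_\tau\subseteq\T$ be the set of points whose binary digit sequence lies in the orbit closure of $(\lfloor(i+1)\tau\rfloor-\lfloor i\tau\rfloor)_{i\geq0}$ under the shift. Each block of $n$ digits of such a point contains $\lfloor n\tau\rfloor$ or $\lceil n\tau\rceil$ ones. Hence the blocks $00$ and $11$ do not both occur. The set $K_\tau$ is compact and forward invariant. It contains no dyadic rational, so it is nowhere dense. If $\tau$ is irrational, it contains no periodic point.

The set $K_\tau'\coloneqq K_\tau\cap(1/2,1)$ is compact, and every orbit visits it with frequency $0$ or $\tau$. So $\nu(K_\tau')\leq\tau$ for every $T$-invariant probability measure $\nu$. We put $K_0'\coloneqq\emptyset$.

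\subsection{Proof of Theorem~\ref{t:E}}

\begin{proof}[Proof of Theorem~\ref{t:E}~\textnormal{(i)}]
For $\tau=1$ take $\Sigma=\{0\}$. Then $B$ is a single fixed point, and Theorem~\ref{t:A} applies. Now let $\tau<1$.

\emph{Step 1. The construction.} Let $G_0\supseteq K_\tau'$ be an open arc with irrational endpoints and closure in $(1/2,1)$. If $\tau=0$, put $G_0\coloneqq\emptyset$ instead. Fix a dense sequence of irrational points. For $j=1,2,\dots$, take the first point of the sequence outside $\overline{G_0}\cup\dots\cup\overline{G_{j-1}}$. This point is not preperiodic. So we can choose an open arc $G_j$ around it, with irrational endpoints, so short that
\begin{enumerate}
\item[(a)] $\overline{G_j}$ is disjoint from the earlier closures and contains no multiple of $2^{-2^j}$;
\item[(b)] $T^k(G_j)\cap G_j=\emptyset$ for $0<k<2^{j+1}$.
\end{enumerate}
By (a) none of the closures contains $0$, so the construction never stops. The union of the arcs is dense. Put
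\begin{equation*}
\Sigma\coloneqq K_\tau'\cup\Bigl(\T\setminus\bigcup_{j\geq0}G_j\Bigr).
\end{equation*}
This set is closed and nowhere dense, and it contains $0$ and the endpoints of all the arcs. The unique point over $0$ is a fixed branch point, so $\Delta(f)=\log2$.

\emph{Step 2. The upper bound.} Let $Y$ be the dense set of points of $X_\Sigma$ lying over dyadic rationals. Let $y\in Y$, say $\pi(y)\in2^{-e}\Z$ with $e\in\N$, and let $T^na=\pi(y)$. By (a), the orbit of $a$ can meet $G_j$, $j\geq1$, only if $2^j<n+e$. By (b), it does so at most $n2^{-j-1}+1$ times in $n$ steps. So for each $M\in\N_0$,
\begin{equation}\label{e:visits}
\card\Bigl\{0\leq k<n:T^ka\in\bigcup_{j>M}G_j\Bigr\}\leq n2^{-M-1}+\log_2(n+e).
\end{equation}

Fix $M$, and put $F\coloneqq K_\tau'\cup\partial G_0\cup\dots\cup\partial G_M$. Invariant measures of $T$ have no atoms at irrational points, so they give $F$ measure at most $\tau$. By weak$^*$ compactness there is $\epsilon\in(0,1/2)$ such that they all give measure at most $\tau+2^{-M}$ to the closed $\epsilon$-neighborhood $F_\epsilon$ of $F$. By Lemma~\ref{l:birkhoff}, an orbit segment of length $n$ visits $F_\epsilon$ at most $(\tau+2^{-M})n+o(n)$ times. A point with $0<\rho\leq\epsilon$ lies in $F_\epsilon$ or in $\bigcup_{j>M}G_j$. Together with \eqref{e:visits}, this gives
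\begin{equation*}
\card\{0\leq k<n:0<\rho(T^ka)\leq\epsilon\}\leq(\tau+2^{1-M})n+o(n),
\end{equation*}
uniformly over $a\in T^{-n}(\pi(y))$.

Apply Lemma~\ref{l:count} to a cover $\eta$ of mesh at most $\epsilon/3$, with $A^+$ the closed $(\epsilon/3)$-neighborhood of $A$. Fix $A_0,\dots,A_{n-1}\in\eta$. The corresponding points of $f^{-n}(y)$ have the same first coordinate $a$, because the two $T$-preimages of a point are $1/2$ apart. They have the same coordinates $t_k$ for $k\geq n$. For $k<n$, their coordinates $t_k$ can differ only in sign, and only if $0<\rho(T^ka)\leq\epsilon$. Hence $h(f|\eta)\leq(\tau+2^{1-M})\log2$. Letting $M\to+\infty$ gives $h^*(f)\leq\tau\log2$.

If $\tau=0$, then \eqref{e:visits} with $M=0$ gives $\card f^{-n}(y)\leq(n+e)2^{3n/2}$. So Lemma~\ref{l:count} with $\eta=\{X_\Sigma\}$ gives $\htop(f)\leq\frac32\log2$.

\emph{Step 3. The lower bound, for $\tau>0$.} Let $\eta$ be an open cover. Choose $L$ so large that every set of diameter at most $2^{1-L}$ lies in an element of $\eta$, and that $G_0$ contains the closed $2^{-L}$-neighborhood of $K_\tau'$. Fix $b\in K_\tau$ and a large $n$. Let $a$ be the periodic point whose binary expansion repeats the first $n$ digits of $b$ followed by $0011$. The orbit of $a$ avoids $K_\tau$.

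Put $\Gamma\coloneqq\{0\leq k\leq n-L:T^kb\in K_\tau'\}$, so that $\card\Gamma\geq\tau(n-L)-1$. For $k\in\Gamma$ we have $|T^ka-T^kb|\leq2^{-L}$. Thus $T^ka\in G_0\setminus K_\tau'$ and $0<\rho(T^ka)\leq2^{-L}$.

Let $H$ be the set of points of $\pi^{-1}(a)$ with $t_i\geq0$ for every $i$ that is not congruent modulo $n+4$ to an element of $\Gamma$. Each set $f^i(H)$ has diameter at most $2^{1-L}$. So $H$ lies in one element of $\eta^{s(n+4)}$ for every $s$. If $\mesh\xi<2\min_{k\in\Gamma}\rho(T^ka)$, then at least $2^{s\card\Gamma}$ elements of $\xi^{s(n+4)}$ are needed to cover $H$. Hence $h(f|\eta)\geq\frac{\card\Gamma}{n+4}\log2$. Letting $n\to+\infty$ gives $h^*(f)\geq\tau\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}~\textnormal{(ii)}]
Let
\begin{equation*}
\Sigma\coloneqq\bigl\{a\in\T:\dist(T^ka,0)\geq1/(8k^2)\text{ for all }k\in\N\bigr\}.
\end{equation*}
This set is closed, and it is nowhere dense because it contains no dyadic rational. Its Lebesgue measure is at least $1-\sum_k1/(4k^2)>0$.

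For large $N$ put $L\coloneqq\lceil\log_2(16N^2)\rceil<N$. Let $H_0$ be the set of points having a binary expansion whose digits in positions $jN+1,\dots,jN+L$ vanish for all $j\geq0$. The set $H\coloneqq\bigcup_{i<N}T^i(H_0)$ is compact and forward invariant, and $\htop(T|_H)=(1-L/N)\log2$. For each $a\in H$ there is $k\in\{1,\dots,N\}$ with $T^ka\in H_0\subseteq[0,2^{-L}]$. So $H\cap\Sigma=\emptyset$. Recording the signs of the coordinates $t_k$ therefore conjugates $f|_{\pi^{-1}(H)}$ to the product of $T|_H$ and the full shift on two symbols. Letting $N\to+\infty$ gives $\htop(f)\geq\log4$.

Suppose that $\mu$ is a measure of maximal entropy. Since $\hh\leq\log4$, we get $\chi(\mu)=0$ and $\hh(\mu)=\log4$. By Proposition~\ref{p:RPF} with $\phi=0$, $\mu$ equals $\mu_0$. So for $u\in C(\T)$ and $y\in X_\Sigma$,
\begin{equation*}
\int\!u\circ\pi\diff\mu=\lim_{n\to+\infty}4^{-n}\cL_0^n(u\circ\pi)(y)=\lim_{n\to+\infty}2^{-n}\sum_{a\in T^{-n}(\pi(y))}u(a)=\int_\T u(a)\diff a.
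\end{equation*}
Thus $\mu(B)$ is the Lebesgue measure of $\Sigma$, which is positive. This contradicts $\chi(\mu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}~\textnormal{(iii)}]
Take $\Sigma=K_\tau$ with $\tau$ irrational. Then $B=\pi^{-1}(K_\tau)$ is a proper, compact, forward invariant subset of $X_\Sigma$ without periodic points. No point of $B$ has a dense orbit, so \ax{Thin} holds by Lemma~\ref{l:thin}. Orbits in $B$ give $\Delta(f)=\log2$, and Theorem~\ref{t:A} gives $h^*(f)=\log2$.
\end{proof}

\end{document}
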